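\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\proof}{\noindent{\em Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\e}{{\mathbf e}}
\newcommand{\uu}{{\mathbf u}}
\newcommand{\ww}{{\mathbf w}}

\title{The Undecidability of Bird Flocking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the flocking model in which every bird averages its velocity with those of its $k$ nearest neighbors, the rule suggested by field studies of starlings. For $k=7$ and for all $k\geq 18$, we prove that in three dimensions (i) the velocities oscillate forever for a nonempty open set of initial conditions; (ii) a fixed number of birds can simulate a universal computer. It is therefore undecidable whether a given group of birds will converge, and no computable function of the input size bounds the convergence time of the groups that do. When neighbors are defined by a fixed radius, by contrast, the velocities always converge, and with hysteresis the network freezes within a tower-of-twos number of steps. The birds are identical and the rule has no parameter besides $k$, so the program is stored entirely in the initial conditions. The proof rests on three devices: the {\em tapered rod}, the {\em lever}, and the {\em twin register}.
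\end{abstract}

\section{Introduction}

Must birds that keep averaging their velocities eventually settle down? For the most studied version of the question, the answer is yes. In the linear models descended from those of Vicsek et al.~\cite{vicsek} and Cucker and Smale~\cite{CS}, a bird listens to the birds within a fixed distance. The network is undirected, and the velocities converge however it changes over time~\cite{HB,lorenz,moreau}; see also~\cite{JLM}. Chazelle~\cite{chazelle} asked how long the network itself takes to stop changing. He showed that, with a little hysteresis, the worst case is a tower-of-twos whose height is logarithmic in the number of birds. Polynomial bounds on the relaxation of the velocities are known, for a variant of the model, when the number of flocks stays bounded~\cite{CK}.

Starlings appear to do something else. Ballerini et al.~\cite{ballerini} found that each bird attends to its six or seven nearest neighbors, whatever their distance. Chazelle expected his results to extend to such {\em topological} networks, but he named one obstacle: his methods need the network to be undirected. The nearest-neighbor relation is not symmetric. The literature on this rule gives sufficient conditions for consensus~\cite{CD,haskovec,martin}. As far as we know, it leaves open the most basic question, which is whether the velocities always converge.

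We show that they do not, and that no algorithm can tell when they do. The step from metric to topological neighbors thus turns an enormous convergence time into an uncomputable one.

The closest earlier results concern other averaging systems. Influence systems can simulate Turing machines if one is free to design the communication rule~\cite{influence}; here the rule is given. Etesami and Touri~\cite{ET} recently found a periodic orbit for opinion dynamics in which each agent has its own confidence radius; see also~\cite{HOW,PZ}. Our birds have no individual parameters. We borrow several ideas. Clusters of coincident agents serve as weights in~\cite{HOW}. Nearest-neighbor averaging has equilibria in which clusters hang between other clusters, as Rossi and Frasca observed~\cite{RF}, and our rods are elaborate equilibria of that kind. Computing with piecewise constant velocities goes back to Asarin, Maler, and Pnueli~\cite{AMP}.

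\paragraph{The Model.}
There are $n$ birds in ${\mathbb R}^3$, with positions $x_i(t)$ and velocities $v_i(t)$. Bird $i$ {\em sees} the set $N_i(t)$ of the $k$ other birds nearest to it, with ties broken by index. The dynamics is
\begin{equation}\label{model}
\begin{cases}
\, v_i(t+1)=\dfrac{1}{k+1}\Bigl(v_i(t)+\sum_{j\in N_i(t)}v_j(t)\Bigr);\\[2mm]
\, x_i(t+1)=x_i(t)+v_i(t+1).
\end{cases}
\end{equation}
The {\em flocking network} is the directed graph of who sees whom. The birds reach {\em steady state} if it eventually stops changing. In that case the velocities converge, since they are then multiplied at each step by a fixed stochastic matrix with a positive diagonal. As in~\cite{chazelle}, birds are points and there is no rule against their coinciding.

\paragraph{The Results.}
Let $k=7$ or $k\geq 18$, and let $n$ exceed a constant that depends only on $k$.

\begin{theorem}\label{osc}
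There is a nonempty open set of initial conditions in ${\mathbb R}^{6n}$ for which the velocities do not converge.
\end{theorem}

\begin{theorem}\label{undec}
For each fixed $n$, it is undecidable whether $n$ birds with given rational initial positions and velocities reach steady state. It is also undecidable whether their velocities converge. Among the inputs of bit-size $p$ that reach steady state, the largest convergence time is not bounded by any computable function of $p$.
\end{theorem}

\noindent$\bullet$ {\em Is the oscillation a fluke?}\ No. The initial conditions of Theorem~\ref{osc} have positive measure, and the proof does not depend on how ties are broken. Theorem~\ref{undec} uses exact data, in which birds coincide in small groups.

\medskip
\noindent$\bullet$ {\em Would hysteresis help?}\ The rule of~\cite{chazelle} keeps an edge alive when its length changes by less than a tiny amount in one step. In our unperturbed constructions, every edge that disappears is growing by at least $1/2$ per step. The rule would never be invoked.

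\medskip
\noindent$\bullet$ {\em How many birds does it take?}\ A very large constant, which we make no attempt to estimate. The theorems concern worst-case behavior and say nothing about typical initial conditions.

\section{The Proof Seen from the Air}

The rule~(\ref{model}) is invariant under scaling. A formation in which a bird with velocity $p$ sits at position $tp$ therefore keeps the same network forever, provided each $p$ is the average of its neighbors. We build an expanding formation of this kind, shaped like a scaffolding, and compute with its small deformations.

\medskip
\noindent$\bullet$ {\em How to send a signal one way?}\ The scaffolding is made of {\em rods}, which are strings of small clusters of birds. A rod behaves like a taut elastic: when its ends move, it stays straight. We taper the spacing so that a rod is coarse at its ends and very fine at certain interior points. The coarse tip of one rod can then see a fine part of another without being seen.

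\medskip
\noindent$\bullet$ {\em How to amplify a signal?}\ Averaging only weakens signals. But let a tip look from distance $1$ at two targets that lie side by side, $\sigma$ apart. Moving one target toward the tip by about $\sigma^2$ changes which of the two is nearer, and this makes the tip swing by about $\sigma$. This {\em lever} has as much gain as we wish. It gives us logic gates, and a ring of gates proves Theorem~\ref{osc}.

\medskip
\noindent$\bullet$ {\em How to store an integer?}\ Gates have finite memory and imprecise timing. To store an unbounded counter we use two nearly synchronized switches, and record the counter in the lag between them. Each time both switches flip, the lag is multiplied by a constant that does not depend on when the flip occurs. The additive error is bounded while the lag grows geometrically, so the relative errors are summable.

\section{The Scaffolding}

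Fix integers $m,q$ such that
\begin{equation}\label{mq}
2m+q=k+1,\qquad \lambda:=m/q>1,\qquad \lambda^2<\lambda+1.
\end{equation}
For $k=7$, take $m=3$ and $q=2$. For $k\geq 18$, take $m=\lfloor (k+1)/3\rfloor+1$; this gives $1<\lambda\leq 8/5$. Note that~(\ref{mq}) forces $q\geq 2$ and $m\geq 3$.

\subsection{Rods}

A {\em bead} is a group of $m$ birds placed at one point. A {\em beacon} is such a group of $k+1$ birds. The birds of a beacon see only one another, so a beacon flies straight forever.

A {\em rod} is a segment subdivided into {\em gaps}, any two consecutive ones having ratio $\lambda$ or $1/\lambda$, with a bead at each subdivision point other than the two ends. Each bead has a short gap $\ell$ on its {\em near} side and a long gap $\lambda\ell$ on its {\em far} side. We call $\lambda\ell$ its {\em range}. The second point on the near side is at distance at least $\ell+\ell/\lambda$, which exceeds $\lambda\ell$ by~(\ref{mq}). A bird therefore sees the rest of its own bead, all of the near bead, and $q$ birds on the far side. Since $m\ell=q\lambda\ell$, the position $p$ of the bead satisfies
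\begin{equation}\label{harm}
(k+1)\,p=m\,p+m\,p_{\rm near}+q\,p_{\rm far}.
\end{equation}
We first show that a rod can be made arbitrarily fine at prescribed points. Let $H_0=q^2(m+q)\geq 20$, let $I$ be a large integer, and put $\delta=\lambda^{-2I}$.

\begin{lemma}\label{rod}
Consider a segment with some marked interior points, called {\em junctions}. Suppose they cut it into stretches whose lengths are multiples of $H_0$ and at least $2H_0$. Then the segment can be made into a rod such that:
\begin{itemize}
\item[(i)] each junction carries a bead whose gaps are $\delta$ and $\delta/\lambda$;
\item[(ii)] every range is at most $\lambda$, and a bead at distance $x$ from a junction has range at most $\max\{\lambda\delta,x/2\}$;
\item[(iii)] the first three gaps from either end are $R,R/\lambda,R$, where $R=1$ at one end, of our choice, and $R=\lambda$ at the other.
\end{itemize}
\end{lemma}
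\proof
We use blocks of two gaps, $A_i=(\lambda^{-2i},\lambda^{-2i-1})$ and $B_i=(\lambda^{-2i},\lambda^{-2i+1})$. The ratio condition allows $A_i$ to be followed by $A_i$, $A_{i+1}$, or $B_i$. It allows $B_i$ to be followed by $B_i$, $B_{i-1}$, or $A_i$. Let $\beta_i$ be the length of $A_i$; that of $B_i$ is $\lambda\beta_i$. Put $r=m^2-q^2$. Since $m^2\beta_{i+1}=q^2\beta_i$, the lengths telescope, and the words
$$W=A_1^{r}\cdots A_{I-1}^{r}A_I^{m^2}\qquad\text{and}\qquad W'=B_I^{m^2}B_{I-1}^{r}\cdots B_1^{r}$$
have the same lengths as $A_0^{q^2}$ and $B_0^{q^2}$, respectively.

Both $A_0^{mq^2}$ and $B_0^{q^3}$ have length $H_0$, so we may tile each stretch with these two words in any order. Use the first word at the beginning of the rod and just before each junction. Use the second just after each junction and at the end of the rod. Then replace the last $q^2$ blocks before each junction by $W$, and the first $q^2$ blocks after it by $W'$. This gives (i) and (iii).

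Gaps of level $I$ are at most $\lambda\delta$. A gap of level $i<I$ is at most $\lambda^{-2i+1}$. By the same telescoping, it lies at distance at least $q^2\beta_i\geq 2\lambda^{-2i+1}$ from every junction. This gives (ii).
\qed

The bead next to an end is called a {\em tip}. By (iii), its far side faces the end, and it is the near neighbor of the next bead.

\subsection{Blueprints}

Let $H=100H_0$ and $\sigma=4\delta$, and let $\alpha>0$ be small. A {\em blueprint} is a finite set of axis-parallel segments with endpoints in $H{\mathbb Z}^3$, each made into a rod by Lemma~\ref{rod}. Rods meet only at junctions. At a junction of one rod lies the end of a perpendicular rod, which is said to {\em watch} it. A junction is watched by one rod, or by two from opposite sides. Each end $E$ of a rod is of one of four kinds.

\begin{itemize}
\item An {\em anchor} watches nothing. We place a beacon at $E$.
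\item A {\em link} watches a junction. We add nothing.
\item A {\em lever} is the only watcher of a junction $J$. Its {\em sight} $\uu$ is the unit vector pointing from $J$ into the watching rod. Its {\em swing} $\ww$ is a unit vector orthogonal to both rods. We place a beacon at $J+o$, where
$$o=\sigma\ww+\theta\uu,\qquad |\theta|\leq 2\alpha\sigma .$$
\item A {\em relay} watches nothing. We place two beacons at $E+{\mathbf a}\pm{\mathbf b}$, where ${\mathbf b}\neq 0$ is orthogonal to the rod and $|{\mathbf a}\pm{\mathbf b}|\leq\sigma$.
\end{itemize}
The location of a bird in the blueprint is its {\em base point}. The tip of a lever has a choice between the junction bead and a beacon. The tip of a relay has a choice between two beacons. Levers and relays are the {\em sources}.

\paragraph{Static Response.}
Assign a vector $X_E$ to each source. Extend this assignment to the whole blueprint so that it is affine along each rod, vanishes at each anchor, and agrees at each link with its value at the watched junction. In all our blueprints, every rod leads through links to an end that is not a link. The maximum principle then shows that the extension exists and is unique. We call it the {\em static response}.

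At each point, the static response is a combination of the $X_E$ with nonnegative scalar coefficients, called {\em gains}. Their sum $\Gamma$ is at most $1$, and they do not depend on $I$. We assume throughout that
\begin{equation}\label{quiet}
\Gamma\leq 5\alpha\quad\text{on every rod watched by a lever.}
\end{equation}

\subsection{Flying the Blueprint}

We start the clock at a large time $t_0$. Choose a vector $X_E(t_0)$ of norm at most $2\sigma t_0$ at each source, and extend it by the static response. A bird with base point $p$ is launched with velocity $p$. Its position is $t_0p$, plus the static response at $p$ if it belongs to a bead. In a {\em $\rho$-perturbed} launch, each bird's position may be changed by up to $1$ and its velocity by up to $\rho$. We perturb only blueprints that have no relays; otherwise $\rho=0$ and the launch is exact.

The network is {\em regular} if each bird of a beacon sees its own beacon, and each bird of a bead sees its own bead, its near bead, and $q$ {\em far birds}. For a tip, the far birds must come from the junction bead it watches or the beacons attached to its end. For any other bead, they must come from the far bead.

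Let $f_E(t)$ be the mean velocity of the far birds seen by the tip at $E$, averaged over the birds of the tip, minus the base point of $E$. Put
$$X_E(t)=X_E(t_0)+\sum_{t_0\leq t'<t}f_E(t').$$
The {\em displacement} $\xi(t)$ of the bead at $p$ is its mean position minus $tp$. Its {\em drift} $\omega(t)$ is its mean velocity minus $p$.

Constants in $O(\cdot)$ depend only on $k$. Those in $O_*(\cdot)$ may also depend on the blueprint, including $I$, but not on $t$, $t_0$, or $\rho$.

\begin{lemma}\label{fly}
Let $\alpha$ be small enough, then $I$ large enough, then $\rho$ small enough and $t_0$ large enough. The network is regular at all times $t\geq t_0$. Each displacement $\xi(t)$ is within $O_*(1+\rho t)$ of the static response to the vectors $X_E(t)$ at the sources.
\end{lemma}
\proof
We assume regularity before time $t$ and prove it at time $t$.

\smallskip\noindent{\em Velocities.}
By~(\ref{harm}) and induction on time, the velocity of a bird in a bead is within $2\sigma\Gamma+\rho$ of its base point. Hence $|X_E(t)|\leq 3\sigma t$ at every end. By~(\ref{quiet}), the drifts on a rod watched by a lever are $O(\alpha\sigma)$.

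In an exact launch, the birds of each bead or beacon stay together. In a perturbed launch, the birds of a beacon share one velocity after the first step. The new velocities within a bead differ only through the choice of far birds. So, except at the tip of a lever, the spread of the velocities in a bead is at most a third of the previous spread in its far group. A far group is never a tip. These spreads therefore decay geometrically, and the groups keep a diameter of $O_*(1)$. A bird in the tip of a lever strays from the mean position of the tip by a multiple of $o$ of length $O(\sigma t)$, plus $O(\alpha\sigma t)$.

\smallskip\noindent{\em Positions.}
Along a rod with ends $E,E'$, the drifts satisfy
$$(k+1)\,\omega(t+1)=m\,\omega(t)+m\,\omega_{\rm near}(t)+q\,\omega_{\rm far}(t),$$
with $f_E$ or $f_{E'}$ in place of $\omega_{\rm far}$ at the tips. In a perturbed launch, there is also a geometrically decaying error. These are the equations of a random walk on the rod, absorbed at the ends. Let $\pi_E(j)$ be the probability that the walk started at a given bead is absorbed at $E$ at step $j$. It decays exponentially in $j$. Setting $f=0$ before $t_0$, we have
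\begin{equation}\label{conv}
\omega(t)=\sum_{j\geq 1}\bigl(\pi_E(j)f_E(t-j)+\pi_{E'}(j)f_{E'}(t-j)\bigr).
\end{equation}
This is exact for an exact launch, and holds up to an error exponentially small in $t-t_0$ otherwise.

By~(\ref{harm}), the walk is a martingale. So $\varphi=\sum_j\pi_E(j)$ is the weight of $E$ when we write the base point of the bead as a convex combination of the two ends. Summing~(\ref{conv}) over time gives
\begin{equation}\label{affine}
\xi(t)=\varphi X_E(t)+(1-\varphi)X_{E'}(t)+O_*(1).
\end{equation}
At a link watching $J$, we have $X_E(t)=\xi_J(t)+O_*(1)$. At an anchor, $X_E(t)=O(\rho t)$. This proves the claim about displacements.

\smallskip\noindent{\em Neighbors.}
Scale all positions by $1/t$. By~(\ref{affine}), each rod is, up to $O_*(1/t)$, an affine image of its base position, with its ends moved by at most $3\sigma$. All of its gaps are stretched by the same factor, so the comparisons within a rod are preserved. Those that involve a tip, or the targets at its end, have margins of order $1$ and absorb errors of $O(\sigma)$. Rods that do not meet are at least $H-O(\sigma)$ apart, far out of range. It remains to examine a junction $J$.

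Consider the bead of the watched rod at distance $x$ from $J$. The beads of a watcher are at distance at least $\max\{1,x\}-O(\sigma)$ from it. The beacon of a lever is at distance at least $(1-O(\alpha))\max\{\sigma,x\}$. Since $\sigma>2\lambda\delta$, both are out of its range, by Lemma~\ref{rod}(ii).

The second bead of a watcher has range $R$ and lies $R+R/\lambda$ away from the watched rod. The later beads lie more than $\lambda$ away. An opposite watcher is at least $R+1$ away from the tip. So only the tip sees anything outside its own rod, and it sees only birds of the watched rod or of its own beacon.

Finally, we check that $J$ is the nearest bead of the watched rod to each bird of the tip. By Lemma~\ref{rod}(i), it suffices that the bird's projection on that rod be within $\delta/4$ of $J$. The displacement of the tip differs from $X_E/t$ by at most $6\lambda\sigma/H+O_*(1/t)$. The watched rod has turned by an angle of at most $4\sigma/H$, which shifts the projection by at most $4\lambda\sigma/H+O(\sigma^2)$. These two effects add up to less than $20\sigma/H\leq\delta/25$. What is left is the component of $(X_E-\xi_J)/t$ along the watched rod, together with the straying of the bird. At a link this is $O_*(1/t)$. At a lever it is $O(\alpha\sigma)$, because $o$ is orthogonal to the watched rod.
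\qed

The {\em value} $s(t)\in[0,1]$ of a lever is the fraction of its far birds that belong to the beacon, averaged over the tip. We launch each lever with $X_E(t_0)=y(t_0)\,t_0\,o$, where $y(t_0)\in\{0,1\}$. Its {\em level} is the running average
$$y(t)=\frac1t\Bigl(y(t_0)\,t_0+\sum_{t_0\leq t'<t}s(t')\Bigr).$$

\begin{lemma}\label{lever}
A lever watching $J$ satisfies $X_E(t)/t=\sigma y(t)\ww+O(\alpha\sigma)$. For some $\Delta=O(\sigma^2)+O_*(\rho+1/t)$, its value is $1$ if $\uu\cdot\xi_J(t)/t<\theta-\Delta$, and $0$ if $\uu\cdot\xi_J(t)/t>\theta+\Delta$.
\end{lemma}
\proof
The first claim follows from $f_E=s\,o+O(\alpha\sigma)$ and $o=\sigma\ww+O(\alpha\sigma)$. For the second, scale by $1/t$. A bird of the tip lies at $T=J+R\uu+O(\sigma)$. Up to $O_*(\rho+1/t)$, the junction bead lies at $M=J+\xi_J/t$ and the beacon at $B=J+o$. Hence
$$|T-B|^2-|T-M|^2=(2T-M-B)\cdot(M-B)=2R\,(\uu\cdot\xi_J/t-\theta)+O(\sigma^2).$$
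\qed

\section{The Logic}

From now on $L$ is a large even integer, $\eps=2^{-L}$, and $\eta=2^{-L/4}$. We call $\e_3$ vertical, and $\e_1,\e_2$ horizontal.

\subsection{Gates and Cables}

A {\em gate} consists of two rods in the shape of a T. The {\em crossbar} is vertical. Each of its ends is either an anchor or a link that receives an input. The {\em arm} watches the midpoint of the crossbar through a lever and is anchored at its other end. It has one junction for each outgoing wire. The swing of the lever is $\e_1$ or $\e_2$, and we call it the {\em type} of the gate. The sight is the other horizontal unit vector, with either sign. The value and the level of the gate are those of its lever.

A {\em cable} carries the displacement of a junction to a link. It follows an axis-parallel path that is perpendicular to both rods where it meets them. Each segment of the path becomes a rod that begins with a link. The rod is prolonged by $H$ past the end of the segment and anchored there. Each corner of the path is thus a junction, watched by the next rod. A segment of length $\ell H$ multiplies the static response by $1/(\ell+1)$ and does not rotate it.

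We place the gates far apart and route the cables disjointly, which is always possible in three dimensions. We make each cable include a vertical hairpin with nothing above it. Lengthening the two legs of the hairpin to $\ell H$ creates no collision and makes the gain of the cable proportional to $(\ell+1)^{-2}$. The ratio between consecutive gains tends to $1$. So, for any small enough $\alpha$, we can make the gain of each wire, from the lever of its source to the midpoint of the crossbar it feeds, equal to $\alpha$ within a factor $1\pm\eps/10$. Condition~(\ref{quiet}) then holds.

\begin{lemma}\label{gates}
Consider a circuit of buffers, inverters, and two-input {\sc and} and {\sc or} gates, with cycles allowed, in which each wire joins gates of different types. It can be laid out so that the following holds at all times. Let $T=3/2$ for an {\sc and} gate and $T=1/2$ for the others. A gate has value $1$ if the sum of the levels of its inputs exceeds $T+\eps$, and value $0$ if the sum is below $T-\eps$. For an inverter, the two values are exchanged.
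\end{lemma}
\proof
Let $\ww'$ be the common swing of the inputs of a gate, and let $y_i$ be their levels. By Lemmas~\ref{fly} and~\ref{lever}, the midpoint $J$ of the crossbar satisfies
$$\Bigl|\,\ww'\cdot\xi_J/t-\alpha\sigma\sum_i y_i\,\Bigr|\leq\bigl(\eps/5+O(\alpha)\bigr)\alpha\sigma+O_*(\rho+1/t).$$
For an inverter, choose $\uu=\ww'$ and $\theta=T\alpha\sigma$. For the other gates, choose $\uu=-\ww'$ and $\theta=-T\alpha\sigma$. Now apply Lemma~\ref{lever}. Its tolerance $\Delta$ is below $\eps\alpha\sigma/2$ once $I$ and $t_0$ are large and $\rho$ is small.
\qed

The condition on types is harmless: we can meet it by inserting one buffer into each offending wire.

\subsection{Timing}

Levels are running averages, so the natural time variable is $\tau=\log_2t$. {\em All durations and delays are measured in $\tau$ from now on}, unless we speak of steps. A gate {\em holds} $b\in\{0,1\}$ on an interval if its value is $b$ throughout. In that case, $|y-b|$ is halved in each unit of time. In all cases, $y$ changes by at most the elapsed time. Rounding to integer steps costs $O(1/t_0)$, which is negligible.

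We need two timing estimates. The first one is crude but tolerates arbitrary behavior outside a given interval.

\begin{lemma}\label{coarse}
Suppose the inputs of a gate hold Boolean values on $[\tau_1,\tau_2]$, where $\tau_2\geq\tau_1+4$. Then the gate holds the correct output on $[\tau_1+4,\tau_2+1/8]$. The same is true if just one input holds a value that determines the output.
\end{lemma}
\proof
On that interval, the level of each such input is within $1/16+1/8$ of its Boolean value. Twice this error is less than $1/2-\eps$.
\qed

A signal is {\em clean} if it holds Boolean values except within $\eta$ of certain times, called its {\em edges}, across which it changes value.

\begin{lemma}\label{fine}
Suppose the inputs of a gate are clean and their edges are all at least $2L/3$ apart. Suppose the gate and its inputs start at levels equal to their values. Then the output is clean. Each input edge that changes the Boolean output produces one output edge, after a delay of $1+O(\eta)$, and there are no other output edges.
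\end{lemma}
\proof
Just before an edge at time $\tau$, all the input levels are within $2^{-L/2}$ of their values. If the other input determines the output, nothing happens. Otherwise, the level of the switching input moves by at most $2\eta$ during $[\tau-\eta,\tau+\eta]$. At a later time $\tau'$, its distance to the new value is $(1+O(\eta))\,2^{\tau-\tau'}$. It passes $1/2$ monotonically at a time $\tau^*=\tau+1+O(\eta)$. By Lemma~\ref{gates}, the output is determined unless this level is within $\eps+2^{-L/2}$ of $1/2$. This happens only within $O(2^{-L/2})<\eta$ of $\tau^*$.
\qed

The proof uses only the past of the inputs, so the lemma may be applied by induction on time in a circuit with feedback. Along a path of $O(L)$ gates, the errors in the delays add up to $O(L\eta)$, which tends to $0$ as $L$ grows.

\paragraph{Proof of Theorem~\ref{osc}.}
Form a ring of $L$ gates of alternating types: one inverter and $L-1$ buffers. Take any $\rho$-perturbed launch with all levels equal to $0$. These launches contain an open set. The inverter has value $1$ from the start, which acts as an edge at launch time. By Lemma~\ref{fine}, this edge travels around the ring forever, and passes each gate at intervals of $L(1+O(\eta))$. So every level is below $1/4$ and above $3/4$ at arbitrarily late times.

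By Lemma~\ref{lever} and~(\ref{affine}), the mean position of the tip of a lever, divided by $t$, has no limit. It would have one if the velocities converged. To reach any larger $n$, add a distant group of at least $k+1$ birds with a common base point. It never interacts with the others.
\qed

\section{The Memory}

All launches in this section are exact.

\subsection{The Twin Register}

A {\em register} consists of six rods in a horizontal plane. In units of $H$, and up to translation, they are:
\begin{itemize}
\item two {\em twins}, from $(0,\pm3)$ to $(0,0)$, each beginning with a relay at which $R=1$ and ending with a link;
\item two rods from $(0,\pm2)$ to $(3,\pm2)$, each beginning with a link and ending with an anchor;
\item a rod from $(2,-2)$ to $(2,2)$, with two links;
\item a rod from $(2,0)$ to $(-2,0)$, with two links. The link at $(-2,0)$ is the {\em input} of the register, and a junction at $(1,0)$ is its {\em output}.
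\end{itemize}
Let $X_1,X_2$ be the vectors at the two relays and $V$ the vector at the input. Let $M$ and $S$ be the static responses at $(2,0)$ and $(0,0)$. Interpolation gives $M=(X_1+X_2+S)/9$ and $S=(M+V)/2$; hence
\begin{equation}\label{S}
S=(X_1+X_2+9V)/17 .
\end{equation}

The two relays have the offsets
$${\mathbf a}=a\e_1,\qquad {\mathbf b}_1=b(\e_1+2\e_3),\qquad {\mathbf b}_2=b(\e_1-2\e_3),$$
where $a$ and $b>0$ are chosen below. Relay $j$ has $f_j={\mathbf a}+s_j{\mathbf b}_j$ for some {\em state} $s_j\in[-1,1]$. So $X_j=t{\mathbf a}+Y_j{\mathbf b}_j$, where $Y_j(t+1)=Y_j(t)+s_j(t)$. The {\em content} of the register is
$$D=Y_1-Y_2 .$$
We launch with $Y_2=-t_0$ and $Y_1=-t_0+D(t_0)$, where $0<D(t_0)\leq\eps t_0$.

\paragraph{The Driver.}
The input is fed by a cable from a gate $G_3$ of type $\e_1$, which is the last in a chain $G_1\to G_2\to G_3$. Both $G_2$ and $G_3$ are inverters. The three gates start at levels $0,1,0$. We assume that $G_1$ is clean, starts at value $0$, and has edges at least $3L/4$ apart. If $\gamma$ is the gain of $G_3$ at the input, then $V=\gamma X_{G_3}+O_*(1)$.

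A lever that follows its junction inherits the junction's drift, in all three coordinates. The chain shields the register from this effect.

\begin{lemma}\label{shield}
The vertical component of $V(t)$ is $O_*(1)$.
\end{lemma}
\proof
The offsets $o$ of the three levers are horizontal. For each gate, $f$ is a convex combination of its offset and the drift of its junction, and it equals the offset when the value is $1$. By~(\ref{conv}), the drift of the junction is a weighted sum of past values of $f$ at the previous gate, with weights that decay exponentially in the number of steps. So the vertical component of $f_{G_3}(t)$ is exponentially small in $t$ in each of three cases: $G_3$ has value $1$; or $G_2$ has held $1$ for the last half unit of time, or since the launch; or $G_1$ has held $1$ for the last half unit.

One of these always applies. Suppose $G_1$ rises at $\tau_1$ and falls at $\tau_2$. By Lemma~\ref{fine}, the second case applies until $\tau_1+0.9$, the third until $\tau_1+3$, the first until $\tau_2+1.9$, and then the second again.
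\qed

\paragraph{The Switching Rule.}
The tip of twin $j$ follows the nearer of its two beacons. Since ${\mathbf b}_j$ is orthogonal to the twin, $s_j$ is the sign of ${\mathbf b}_j\cdot(\xi_j-t{\mathbf a})$ whenever this is nonzero. Here
$$\xi_j=\Bigl(1-\frac1{3H}\Bigr)X_j+\frac{S}{3H}+O_*(1)$$
is the displacement of the tip. With $A=51H-16$, equation~(\ref{S}) gives
$$51H\,(\xi_1-t{\mathbf a})=AY_1{\mathbf b}_1+Y_2{\mathbf b}_2+9V-15\,t{\mathbf a}+O_*(1),$$
and symmetrically for twin $2$. We have $|{\mathbf b}_j|^2=5b^2$ and ${\mathbf b}_1\cdot{\mathbf b}_2=-3b^2$. By Lemma~\ref{shield}, it follows that $s_j$ is the sign of $z_j$ whenever $|z_j|$ exceeds a certain $O_*(1)$ bound, where
\begin{equation}\label{z}
z_1=Y_1-hY_2+U,\qquad z_2=Y_2-hY_1+U,
\end{equation}
$$h=\frac{3}{5A},\qquad U(t)=\frac{9\gamma\,\e_1\cdot X_{G_3}(t)-15at}{5Ab}\,.$$
The constant $h$ is small and depends only on $k$. Its sign in~(\ref{z}) is the point of the design: when one twin flips, it holds the other one back.

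We now set
$$\nu=2^{300L},\qquad g=(1+h)\,\frac{\nu+1}{\nu-1}\,.$$
When $G_3$ has value $1$, we have $\e_1\cdot f_{G_3}=\sigma$. When it has value $0$, this quantity is $O(\alpha\sigma)$. If, in addition, $G_2$ has held $1$ for half a unit of time, then by~(\ref{conv}) it is exponentially close to a constant $\sigma'=O(\alpha\sigma)$. This constant is the $\e_1$-component of the offset of $G_2$ times the gain of the wire. Choose
$$a=\frac{3\gamma(\sigma+\sigma')}{10},\qquad b=\frac{9\gamma(\sigma-\sigma')}{10Ag}\,.$$
Then $|{\mathbf a}\pm{\mathbf b}_j|\leq\sigma$, as required of a relay. The increment of $U$ per step is exactly $g$ when $G_3$ has value $1$. It is $-g+O(\alpha)$ when $G_3$ has value $0$, and it is exponentially close to $-g$ if $G_2$ has also held $1$ for half a unit.

\begin{lemma}\label{pump}
Suppose that $D(t_0)$ exceeds a large enough $O_*(1)$ constant, and that $\nu D\leq\eps t$ at each edge of $G_3$. Then $D$ is constant, except for one {\em jump} per edge of $G_3$. The jump occurs within time $O(1)$ after the edge, lasts at most $2\eps$, and replaces $D$ by $\nu D+O_*(1)$.
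\end{lemma}
\proof
We always have $|z_j|\leq 3t$. We show by induction that, just before a rising edge of $G_3$, both states are $-1$ and $z_j\leq-t$; and that, just before a falling edge, both states are $1$ and $z_j\geq t$. At launch, $z_j\leq -3t_0/2$, and $z_j$ keeps decreasing by more than $3/2$ per step until the first edge.

Consider a rising edge. The $z_j$ change by only $O(\eta t)$ within $\eta$ of it. From then on, $U$ increases by $g$ per step. Whatever the states, each $z_j$ increases by at least $g-1-h>0$ per step. It therefore crosses the zone in which its state is undetermined only once, and in $O_*(1)$ steps. While both states are $-1$, the increment is $g-1+h\geq 2h$. So $z_1$ reaches zero before $t$ has grown by a factor of $1+2/h$, which takes time $O(1)$.

Since $z_1-z_2=(1+h)D$, twin $1$ flips first, and at that moment $z_2=-(1+h)D+O_*(1)$. While $s_1=1$ and $s_2=-1$, the content grows by $2$ per step and $z_2$ grows by $g-1-h$. This phase lasts $(1+h)D/(g-1-h)+O_*(1)$ steps, so the new content is
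$$D+\frac{2(1+h)}{g-1-h}\,D+O_*(1)=\nu D+O_*(1).$$
The phase takes fewer than $\eps t$ steps. Afterwards, both $z_j$ grow by more than $3/2$ per step, which restores the invariant long before the next edge.

A falling edge is symmetric, with twin $2$ flipping first. By Lemma~\ref{fine}, $G_2$ rises about one unit before $G_3$ falls, and holds $1$ until well after the jump. So $U$ decreases by $g$ per step, up to a total error of $O_*(1)$.
\qed

A {\em pulse} of $G_1$, meaning a rise followed by a fall, thus multiplies the content by $\mu=\nu^2$, up to an error of $O_*(1)$.

\paragraph{Reading a Register.}
A {\em flag} is a gate turned on its side: the arm is vertical, with sight $\e_3$, and the crossbar and the swing are horizontal. The crossbar is fed by a cable from the output of a register, attenuated so that~(\ref{quiet}) holds.

By~(\ref{S}) and Lemma~\ref{shield}, the vertical displacement of the output is $3bD/17+O_*(1)$. That of the junction watched by the flag is therefore $\kappa\sigma D+O_*(1)$, where $0<\kappa\leq\alpha$ does not depend on $I$. Given a {\em threshold} $\vartheta'\in(0,1)$, choose $\theta=\kappa\sigma\vartheta'$. For large enough $I$ and $t_0$, Lemma~\ref{lever} shows that the flag has value
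\begin{equation}\label{flag}
1\ \text{ if }\ D/t<(1-\eps)\vartheta',\qquad\quad 0\ \text{ if }\ D/t>(1+\eps)\vartheta' .
\end{equation}
A flag feeds other gates in the usual way.

\subsection{The Machine}

A counter machine has a finite control and nonnegative counters that it can increment, decrement, and test for zero. Minsky~\cite{minsky} showed that there is a fixed two-counter machine for which it is undecidable whether it halts on a given input. We remove the finite control by adding one counter for each state, equal to $0$ for the current state and to $1$ for the others. A step then has the form
\begin{equation}\label{step}
c_j\leftarrow c_j+1-n_j\qquad(1\leq j\leq N),
\end{equation}
where $n_j\in\{0,1,2\}$ depends only on which counters are zero, and no counter becomes negative. We put $n_0=1$. In the halting state, we set $n_0=n_1=\cdots=n_N=0$ instead.

We use $N+1$ registers, with contents $D_0,\ldots,D_N$, and represent the counters by
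$$D_j\approx\mu^{-c_j}D_0 .$$
Giving $n_j$ pulses to register $j$, for $0\leq j\leq N$, then performs the step~(\ref{step}). Register $0$ also serves as the clock: a round begins when the expansion of the formation has caught up with its content.

\paragraph{The Circuit.}
Let $\vartheta=\eps\mu^{-3}$. Register $0$ has a flag $F_0$ with threshold $\vartheta$. Each other register has a flag $F_j$ with threshold $\vartheta/\nu$. The circuit leading from the flags to the drivers is acyclic.
\begin{itemize}
\item The flag $F_0$ feeds a line of buffers $K_1,\ldots,K_{6L}$. We form
$$\Pi_1=K_{3L}\wedge\neg K_{4L},\qquad \Pi_2=K_{5L}\wedge\neg K_{6L}.$$
\item Each of $F_1,\ldots,F_N$ feeds a line of $40L$ buffers. From the ends of these lines, a fixed Boolean circuit computes the {\em enabling signals} $[n_j=2]$ and $[n_j\geq 1]$. It interprets $F_j=0$ as $c_j=0$.
\item The gate $G_1$ of register $j$ computes
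$$\bigl(\Pi_1\wedge[n_j=2]\bigr)\vee\bigl(\Pi_2\wedge[n_j\geq1]\bigr).$$
\end{itemize}

The constants are chosen in this order. First come $H$ and $h$, which depend only on $k$. Next comes $L$, which is large compared with the $O(1)$ delays above and with the depth of the fixed Boolean circuit. It determines $\eps,\nu,g,\vartheta$ and the circuit. Then come $\alpha$, $I$, and finally $t_0$. All of them except $t_0$ are independent of the input, and every coordinate in the blueprint is rational.

\paragraph{The Launch.}
Given the initial counters $c_j$, we set
$$D_0(t_0)=2^{200L}\vartheta\,t_0,\qquad D_j(t_0)=\mu^{-c_j}D_0(t_0).$$
By~(\ref{flag}), the flags have definite values, with $F_0=0$. We launch every gate at the level dictated by these values.

We take $t_0$ to be a large fixed constant times $\mu^{\max_jc_j}$, so that every content starts out large. The errors of Lemma~\ref{pump} are additive and bounded, while the contents grow geometrically. The relative errors therefore have a small sum. After any number $r$ of pulses, $D_j$ is within one percent of $\mu^rD_j(t_0)$.

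\begin{lemma}\label{round}
Let $c_j$ denote the counters after $i$ steps of the machine, and assume it has not halted earlier. There is a time $\tau_i$ at which $D_0/t=\vartheta$, such that on $[\tau_i-200L,\tau_i]$ the contents are constant and $D_j$ is within a factor of $2$ of $\mu^{-c_j}D_0$. During $[\tau_i,\tau_i+7L]$, register $j$ receives exactly $n_j$ pulses. It receives no others before the next round, if there is one.
\end{lemma}
\proof
We proceed by induction, starting with $\tau_0=\log_2t_0+200L$. We maintain, in addition, that $F_0$ and the line $K$ hold $0$ on $[\tau_i-200L,\tau_i-\eta]$. Recall that $\nu=2^{300L}$ and $\mu=2^{600L}$.

\smallskip\noindent{\em The clock.}
The ratio $D_0/t$ falls through $\vartheta$ at time $\tau_i$, so by~(\ref{flag}) the flag $F_0$ has a rising edge there. By Lemma~\ref{fine}, the edge travels down the line at one gate per unit of time. Up to $O(1)$ shifts, $\Pi_1$ has a pulse on $[\tau_i+3L,\tau_i+4L]$ and $\Pi_2$ has one on $[\tau_i+5L,\tau_i+6L]$. In particular, no content changes before $\tau_i+2L$.

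\smallskip\noindent{\em The tests.}
Consider the interval $[\tau_i-200L,\tau_i+2L]$. If $c_j=0$, then $D_j/t\geq 2^{-2L-1}\vartheta$ throughout. If $c_j\geq 1$, then $D_j/t\leq 2^{-400L+1}\vartheta$ throughout. The threshold of $F_j$ is $2^{-300L}\vartheta$, so the flag holds the correct value. By Lemma~\ref{coarse}, the delay line and the Boolean circuit postpone the start of this interval by at most $161L$ and its end by at least $5L$. The enabling signals therefore hold their correct values on $[\tau_i-39L,\tau_i+7L]$.

At other times, the enabling signals may be arbitrary. They are then masked by $\Pi_1=\Pi_2=0$, again by Lemma~\ref{coarse}. So each gate $G_1$ is clean and has exactly $n_j$ pulses, with edges at least $L-O(1)$ apart.

\smallskip\noindent{\em The update.}
During the round, $\nu D_j/t$ stays below $3\nu\mu^2\vartheta<\eps$, so Lemma~\ref{pump} applies. Each $D_j$ is multiplied by $\mu^{n_j}$, up to the errors already accounted for.

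Suppose the machine is not in its halting state. The first jump of $D_0$ occurs at time $\tau_i+5L+O(1)$ and raises $D_0/t$ to $2^{295L-O(1)}\vartheta$. So $F_0$ has a falling edge there. This edge reaches $K_{3L}$ before $K_{4L}$, and $K_{5L}$ before $K_{6L}$, so it creates no pulse. It has left the line by time $\tau_i+12L$. The ratio $D_0/t$ is raised once more by the second jump, and then decays. It returns to $\vartheta$ at a time $\tau_{i+1}$ within $1$ of $\tau_i+600L$. This restores the induction hypothesis.

In the halting state, no register is pulsed, and $F_0$ holds $1$ forever.
\qed

\paragraph{Proof of Theorem~\ref{undec}.}
The number of birds is fixed, and their initial positions and velocities are rationals computable from the input of the machine. As before, a distant group pads the count to any larger $n$.

Suppose the machine does not halt. By Lemma~\ref{round}, the level of $F_0$ comes close to $0$ and to $1$ in every round. As in the proof of Theorem~\ref{osc}, the velocities do not converge, and so steady state is never reached.

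Suppose the machine halts. After the last round, all the contents are constant and the relays stay in state $-1$. Every $D_j/t$ tends to $0$, so every flag eventually holds $1$. The circuit is acyclic, so by Lemma~\ref{coarse} every gate eventually holds a fixed Boolean value. The network is regular and no tip changes its choice again. The birds therefore reach steady state, and their velocities converge.

Both properties are thus equivalent to halting, and both are undecidable. Finally, the network changes at least once in every round. A computable bound on the time to steady state would give a computable bound on the running time of the machine on the inputs for which it halts. That would decide the halting problem.
\qed

\section{Concluding Remarks}

Averaging with nearest neighbors is as powerful as any computer. No general convergence theorem holds for it, and there is no computable analogue of the tower-of-twos bound. The construction exploits the two features that distinguish the topological rule from the metric one. Edges can be one-way, and they survive the expansion of the flock.

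Several questions remain. Our proof works whenever~(\ref{mq}) has a solution, which also covers $k=10,13,15,16$. We have not settled the other values of $k$, and convergence might well hold for the smallest ones. We use the third dimension for the cables, the levers, and the registers, so the plane and the line are open. The open set of Theorem~\ref{osc} is tiny, and it would be good to know whether randomly launched birds converge with high probability. Finally, if the nearest-neighbor relation is symmetrized, the velocities converge by~\cite{HB,lorenz,moreau}, and our results say nothing about how long the network takes to freeze.

\end{document}
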